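\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Truncations and $a$-numbers]{Minimal truncations of $p$-divisible groups with given Newton polygon and $a$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Let $H$ be a $p$-divisible group over an algebraically closed field of characteristic $p$, with codimension $c$, Newton polygon $\nu$, and $a$-number $a\ge1$. We prove that $H$ is determined by its truncation of level
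$$\lfloor 2\max\{\nu(c-a+1),\ \nu(c+a-1)-a+1\}\rfloor,$$
and that this level is optimal for every pair $(\nu,a)$ that occurs. Both assertions also hold, for all $p$, for principally quasi-polarized groups. For supersingular groups we obtain a finer bound which is read off from $H[p]$.

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Consider a $p$-divisible group $H$ over $k$ with codimension $c$, dimension $d$, and $a$-number $a=\dim_k\Hom(\pmb\alpha_p,H)$. We view its Newton polygon as a convex function $\nu:[0,c+d]\to[0,d]$. The \emph{isomorphism number} $n_H$ is the least positive integer $n$ such that $H[p^n]$ determines the isomorphism class of $H$. If $a=0$, then $H$ is ordinary and $n_H=1$, so we assume $a\ge1$.

Traverso conjectured that $n_H\le\min\{c,d\}$ [Tr, \S40, Conj.~4]. Nicole and Vasiu proved this for supersingular groups, with or without a principal quasi-polarization [NV, Thms.~1.2 and 1.3]. Gabber and Vasiu showed that $n_H\le cd+1-a^2$ [GV, Cor.~1]. The best general bound we know of is
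$$n_H\le\lfloor2\nu(c)\rfloor,$$
due to Lau, Nicole, and Vasiu [LNV, Thm.~1.3]. They showed that it is attained when $\nu$ is linear, which disproves Traverso's conjecture, and they expected it to be attained for every $\nu$. We find the largest value of $n_H$ when both $\nu$ and $a$ are prescribed. Put
$$\eps(\nu,a):=\max\{\nu(c-a+1),\ \nu(c+a-1)-a+1\},\qquad a(\nu):=\sum_\mu\min\{\mu,1-\mu\},$$
where $\mu$ runs through the $c+d$ slopes of $\nu$, counted with multiplicity.

\begin{thm}\label{main}
{\bf (a)} We have $a\le a(\nu)$ and $n_H\le\lfloor2\eps(\nu,a)\rfloor$.

{\bf (b)} For every Newton polygon $\nu$ and every integer $a$ with $1\le a\le a(\nu)$, some $H$ with these invariants satisfies $n_H=\lfloor2\eps(\nu,a)\rfloor$.
\end{thm}

The number $\eps(\nu,a)$ equals $\nu(c)$ for $a=1$ and decreases strictly as $a$ grows. Maximizing over $\nu$ shows exactly when Traverso's bound is correct.

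\begin{cor}\label{cda}
Let $1\le a\le d\le c$. The maximum of $n_H$ over all $H$ with invariants $(c,d,a)$ is $\lfloor 2d(c-a+1)/(c+d)\rfloor$. All these groups satisfy $n_H\le\min\{c,d\}$ if and only if $2ad>(c-d)(d-1)$.
\end{cor}

For supersingular $H$, Theorem \ref{main} gives $n_H\le d-a+1$. This special case also follows from [NV, Cor.~3.2] and a known bound on superspecial envelopes (see [LO] and [UB, \S5]). We improve it as follows. Suppose that neither $0$ nor $1$ is a slope of $H$. By Kraft's classification [Kr], the Dieudonn\'e module of $H[p]$ has generators $z_1,\ldots,z_a$ and defining relations
\begin{equation}\label{kraft}
F^{c_i}z_i=V^{d_i}z_{i'}\qquad(1\le i\le a),
\end{equation}
where $c_i,d_i\ge1$ and $i\mapsto i'$ is a permutation. In an $a\times a$ array, mark the position $(i,i)$ if $c_i=1$ and the position $(i,i')$ if $d_i=1$. Let $s$ be the largest integer $\le a-1$ such that there are $s$ marked positions in distinct rows and columns.

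\begin{thm}\label{ss}
If $H$ is supersingular of height $2d$, then $n_H\le d+2-2a+s$. For every triple $(d,a,s)$ that occurs, equality holds for some supersingular $H$.
\end{thm}

Given a principal quasi-polarization $\lambda$ of $H$, let $n_{H,\lambda}$ be the least positive integer $n$ such that $(H[p^n],\lambda[p^n])$ determines $(H,\lambda)$. It is proved in [LNV] that $n_{H,\lambda}\le d$.

\begin{thm}\label{pol}
For every $p$, the upper bounds of Theorems \ref{main} and \ref{ss} hold for $n_{H,\lambda}$. The first is attained by $n_{H,\lambda}$ for every symmetric $\nu$ and every $a$ with $1\le a\le a(\nu)$. The second is attained for every triple $(d,a,s)$ that occurs.
\end{thm}

Both upper bounds come from Theorem \ref{kernel}, which applies to every Newton polygon and uses all the data \eqref{kraft}. We do not determine the maximum of $n_H$ for each individual $p$-kernel. Example \ref{notattained} shows that it can be smaller than the bound of Theorem \ref{ss}.

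The proof in [LNV] treats cyclic Dieudonn\'e modules and then specializes, so it does not see the $a$-number. We work instead with a square presentation matrix and its Dieudonn\'e determinant. Section 2 sets this up. Section 3 contains the upper bounds, Section 4 the extremal groups, and Section 5 the quasi-polarized case.

\section{Basic invariants of presentations of Dieudonn\'e modules}

For $\tau\in[0,1]$, let
$$\delta(\tau):=\min_{0\le x\le c+d}\big(\nu(x)+(c-x)\tau\big)=\sum_\mu\big(\min\{\mu,\tau\}-\mu\tau\big).$$
In all later sums over slopes, each distinct slope is counted once. We have $a(\nu)=2\delta(\frac12)$. As $\nu$ is convex, we also have
\begin{equation}\label{legendre}
\eps(\nu,a)=\max_{0\le\tau\le1}\big(\delta(\tau)-(a-1)\min\{\tau,1-\tau\}\big).
\end{equation}
The \'etale and multiplicative parts of $H$ affect neither $\delta$, nor $a$, nor $n_H$, and $n_H$ is invariant under duality [LNV, \S2]. Until Section 5 we therefore assume that all slopes lie in $(0,1)$.

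Let $W:=W(k)$ and $K:=W[\frac1p]$, with Frobenius $\sigma$ and valuation $v$. Let $\D$ be the completed Dieudonn\'e ring over $W$ in $F$ and $V$, and let $\mathfrak m:=(F,V)$. The contravariant Dieudonn\'e module $M$ of $H$ is a $\D$-module. We write $\pi_\mu$, $\pi_{>\tau}$, $\pi_{<\tau}$ for the slope projectors of $M[\frac1p]$.

\subsection{Valuations}
Consider series $f=\sum_{n\in\Z}F^{-n}[f]_n$ with coefficients $[f]_n\in K$, subject to $Fx=\sigma(x)F$ for $x\in K$. The monomial $F^ix$ has \emph{$F$-degree} $i$. Put
$$v_\tau(f):=\inf_n\big(v([f]_n)-n\tau\big).$$
For irrational $\tau\in(0,1)$, let $R_\tau$ be the ring of series with $v([f]_n)-n\tau\to\infty$ as $|n|\to\infty$. It contains $\D$, with $V=pF^{-1}$. It is complete, and each nonzero element has a unique monomial of least valuation. Hence $R_\tau$ is a valued skew field. Whenever $R_\tau$ is involved, $\tau$ is irrational.

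For a square matrix $Y$ over $R_\tau$, let $v_\tau(Y)$ be the least valuation of an entry, and let $\det Y$ be the Dieudonn\'e determinant. The number $v_\tau(\det Y)$ is additive in products and over the diagonal blocks of a block triangular matrix. We use two more standard facts.

\smallskip
(D1) If $Y$ is invertible and $Y^{ij}$ is obtained by deleting row $i$ and column $j$, then $v_\tau((Y^{-1})_{ji})=v_\tau(\det Y^{ij})-v_\tau(\det Y)$.

(D2) We have $v_\tau(\det Y)\ge\min_w\sum_iv_\tau(Y_{i,w(i)})$, where $w$ runs through all permutations [Ok, Prop.~4.4].
\smallskip

A \emph{presentation} of $M$ is an $r\times r$ matrix $\Psi$ over $\D$ together with an identification $M=\D^r/\D^r\Psi$. The column $\mathbf z=(z_i)$ of generators satisfies $\Psi\mathbf z=0$.

\begin{lem}\label{det}
{\bf (a)} Every presentation of $M$ satisfies $v_\tau(\det\Psi)=\delta(\tau)$.

{\bf (b)} Let $\nu$ have its slopes in $(0,1)$, and let $\Psi$ be an $a\times a$ matrix over $\mathfrak m$ with $v_\tau(\det\Psi)=\delta(\tau)$ for all $\tau$. Then $\Psi$ presents the Dieudonn\'e module of a $p$-divisible group with invariants $(\nu,a)$. Every matrix congruent to $\Psi$ modulo $p$ also presents the Dieudonn\'e module of a $p$-divisible group.
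\end{lem}

\begin{proof}
(a) Over the valuation ring $R_\tau^\circ$ of $R_\tau$, the cokernel of $\Psi$ is $R_\tau^\circ\otimes_\D M$. The number $v_\tau(\det\Psi)$ is the sum of the valuations of the elementary divisors of this module. So it suffices to treat one presentation.

Choose a $W$-basis of $M$ in which $F$ has matrix $\diag(1_c,p1_d)C$ with $C$ invertible over $W$. The basis satisfies the relations
$$\Psi_0:=\diag(F1_c,1_d)-\diag(1_c,V1_d)C=\diag(1_c,F^{-1}1_d)\big(F-\diag(1_c,p1_d)C\big).$$
In the cokernel of $\Psi_0$, the $W$-span of the generators is stable under $F$ and $V$. Hence this cokernel is $M$. A change of $K$-basis $g$ multiplies the last factor by $\sigma(g)$ on the left and by $g^{-1}$ on the right, which preserves the valuation of its determinant. In a Dieudonn\'e--Manin basis, a simple summand of rank $l$ and slope $\mu$ contributes $v_\tau(F^l-p^{l\mu})=l\min\{\tau,\mu\}$. The first factor contributes $-d\tau$. The total is $\delta(\tau)$.

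(b) If $\Psi$ modulo $V$ were singular over $k((F))$, an invertible row operation would make one row divisible by $V$. Then $\delta(\tau)\ge1-\tau$, which is false for small $\tau$. Likewise, $\Psi$ modulo $F$ is invertible over $k((V))$. Thus $\Psi$ is injective on $(\D/p\D)^a$, with finite dimensional cokernel. It follows that the cokernel of any lift of $\Psi$ modulo $p$ is torsion free and finitely generated over $W$. Its $a$-number is $a$ because the entries lie in $\mathfrak m$. For $\Psi$ itself, the Newton polygon is $\nu$ by (a).
\end{proof}

\subsection{The inverse of a presentation}
Let $\Psi_\tau^{-1}$ be the inverse of $\Psi$ over $R_\tau$. For $z\in M$ and $\xi\in M^\vee:=\Hom_W(M,W)$, define
$$G^\tau(z,\xi):=\sum_{n\ge0}F^{-n}\xi(F^n\pi_{>\tau}z)-\sum_{n<0}F^{-n}\xi(F^n\pi_{<\tau}z)\in R_\tau.$$

\begin{lem}\label{green}
{\bf (a)} We have $v_\tau(G^\tau(z,\xi))\ge v_\tau(\Psi_\tau^{-1})$.

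{\bf (b)} Let $\tau_0$ be close to $0$ and $\tau_1$ close to $1$. For each column $y$ over $\D$, the rule
$$\xi_y(e\mathbf z):=[e(\Psi_{\tau_0}^{-1}-\Psi_{\tau_1}^{-1})y]_0\qquad(e\text{ a row over }\D)$$
defines an element of $M^\vee$. Every element of $M^\vee$ has this form.

{\bf (c)} The column $\Psi_\tau^{-1}y-G^\tau(\mathbf z,\xi_y)$ has entries in $\D$ and does not depend on $\tau$.
\end{lem}

\begin{proof}
The series $G^\tau(z,\xi)$ is $W$-linear in $z$. Shifting the index gives
$$G^\tau(Fz,\xi)=FG^\tau(z,\xi)-F\xi(z),\qquad G^\tau(Vz,\xi)=VG^\tau(z,\xi)+\xi(Vz).$$
By continuity, for every $e\in\D$ the difference $G^\tau(ez,\xi)-eG^\tau(z,\xi)$ lies in $\D$ and is independent of $\tau$. So $y(\xi):=\Psi G^\tau(\mathbf z,\xi)$ is a column over $\D$ independent of $\tau$, and $G^\tau(\mathbf z,\xi)=\Psi^{-1}_\tau y(\xi)$. As $v_\tau(\Psi_\tau^{-1})\le0$, part (a) follows.

Choose $N$ with $F^NM\subseteq VM$. There are matrices $Y,Y'$ over $\D$ with $Y'\Psi=F^N-VY$. For small $\tau_0$ we get $\Psi_{\tau_0}^{-1}=\sum_{i\ge0}(F^{-N}VY)^iF^{-N}Y'$. This formula and the one with $F$ and $V$ interchanged show that, for all $n\in\Z$,
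\begin{equation}\label{ends}
[\Psi_{\tau_0}^{-1}]_n\text{ has entries in }W,\qquad[\Psi_{\tau_1}^{-1}]_n\text{ has entries in }p^nW.
\end{equation}
Hence $\xi_y$ takes values in $W$. It is well defined because the rule gives $0$ on $\D^r\Psi$. We have
$$G^{\tau_0}(z,\xi)-G^{\tau_1}(z,\xi)=\sum_{n\in\Z}F^{-n}\xi(F^nz),$$
and this expression is $\D$-linear in $z$. Taking constant terms gives $\xi_{y(\xi)}=\xi$, which proves (b).

Evaluating $\xi_y$ on $F^nz_i$ and $V^nz_i$ gives $(\Psi_{\tau_0}^{-1}-\Psi_{\tau_1}^{-1})y=\sum_nF^{-n}\xi_y(F^n\mathbf z)$. Thus $y':=y-y(\xi_y)$ satisfies $\Psi_{\tau_0}^{-1}y'=\Psi_{\tau_1}^{-1}y'$. By \eqref{ends}, this common value $y''$ has entries in $\D$. Then $y'=\Psi y''$, so $\Psi^{-1}_\tau y'=y''$ for all $\tau$. This is (c).
\end{proof}

Let $f^\tau$ be the entry of $\Psi_\tau^{-1}$ in a fixed position. By (c), this series changes only when $\tau$ crosses a slope $\rho$. Write $f^{\rho-}$ and $f^{\rho+}$ for its values just below and just above $\rho$. Again by (c), there are a generator $z=z_i$ and an element $\xi\in M^\vee$ such that
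\begin{equation}\label{jump}
[f^{\rho-}-f^{\rho+}]_n=\xi(F^n\pi_\rho z)\qquad\text{for all slopes $\rho$ and all }n\in\Z.
\end{equation}

\subsection{The level module}\label{level}
For $e\in\End_K(M[\frac1p])$, put $\phi(e):=FeF^{-1}$. Decompose this space as $L_+\oplus L_0\oplus L_-$ according to the signs of the slopes of $\phi$. Let $O_+$, $O_0$, $O_-$ be the sets of $e$ in $L_+$, $L_0$, $L_-$ such that $\phi^n(e)\in\End_W(M)$ for all $n\ge0$, all $n$, all $n\le0$ (respectively). Vasiu's level module is $O:=O_+\oplus O_0\oplus O_-$. For non-ordinary $H$, the number $n_H$ is the least integer $\ell$ with $p^\ell\End_W(M)\subseteq O$ [LNV, Thm.~1.6]. We need only the inequality $n_H\le\ell$, which is due to Vasiu [Va2, Cor.~1.4.2].

\section{Proofs of Theorems \ref{main} (a) and \ref{ss}}

The estimates in the next proof play the role of Katz's sharp slope estimate [Ka, \S1.5].

\begin{prop}\label{bound}
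Let $\Psi$ be a presentation of $M$. For each slope $\mu$, put $\gamma(\mu):=\limsup_{\tau\to\mu}(-v_\tau(\Psi_\tau^{-1}))$. Then $n_H\le\lfloor2\max_\mu\gamma(\mu)\rfloor$.
\end{prop}

\begin{proof}
For a semilinear operator $T$, let $v(T)$ be the largest $i$ with $T(M)\subseteq p^iM$. By Lemma \ref{green} (a), the number $n\tau+v_\tau(\Psi_\tau^{-1})$ is a lower bound for $v(F^n\pi_{>\tau})$ if $n\ge0$, and for $v(F^n\pi_{<\tau})$ if $n<0$. The second assertion also holds for $n=0$, as $\pi_{<\tau}=1-\pi_{>\tau}$. Let $\tau$ tend to $\mu$ from either side. We find that $n\mu-\gamma(\mu)$ is a lower bound for
$$v(F^n\pi_{>\mu})\ \ (n\ge0),\qquad v(F^n\pi_\mu)\ \ (n\in\Z),\qquad v(F^n\pi_{<\mu})\ \ (n\le0).$$
The component in $L_+$ of $e\in\End_W(M)$ is $e_+=\sum_\mu\pi_{>\mu}e\pi_\mu$. For $n\ge0$, the operator $\phi^n(e_+)=\sum_\mu(F^n\pi_{>\mu})e(F^{-n}\pi_\mu)$ has valuation at least $-2\max_\mu\gamma(\mu)$. The same argument applies to $\sum_\mu\pi_\mu e\pi_\mu$ for all $n$, and to $\sum_\mu\pi_{<\mu}e\pi_\mu$ for $n\le0$. These valuations are integers, so Subsection \ref{level} gives the result.
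\end{proof}

Using \eqref{kraft}, give the position $(i,j)$ a weight, namely the least of the following numbers: $1$; $c_i\tau$ if $j=i$; $d_i(1-\tau)$ if $j=i'$. Let $\kappa(\tau)$ be the least total weight of $a-1$ positions in distinct rows and columns.

\begin{thm}\label{kernel}
We have $n_H\le\lfloor2\max_\mu(\delta(\mu)-\kappa(\mu))\rfloor$, where $\mu$ runs through the slopes of $H$.
\end{thm}

\begin{proof}
Lift the $z_i$ to $M$. The relations \eqref{kraft} lift to relations $\Psi\mathbf z=0$, where $\Psi$ is congruent modulo $p$ to the matrix of \eqref{kraft}. The map from the cokernel of $\Psi$ to $M$ is an isomorphism modulo $p$, and $M$ is torsion free. Hence $\Psi$ is a presentation. The valuation of each entry is at least the weight of its position. By (D1), (D2), and Lemma \ref{det} (a), we get $v_\tau(\Psi_\tau^{-1})\ge\kappa(\tau)-\delta(\tau)$. Now apply Proposition \ref{bound}.
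\end{proof}

All weights are at least $\min\{\tau,1-\tau\}$. So Theorem \ref{kernel} and \eqref{legendre} give $n_H\le\lfloor2\eps(\nu,a)\rfloor$. Applying (D2) to $\Psi$ and letting $\tau\to\frac12$ gives $a\le a(\nu)$. This proves Theorem \ref{main} (a).

\begin{proof}[Proof of Theorem \ref{ss}]
Here $\delta(\frac12)=\frac d2$. At $\tau=\frac12$, marked positions have weight $\frac12$ and all others have weight $1$. So $2\kappa(\frac12)=2(a-1)-s$, and the bound follows.

If $d=a$, the bound is $1$ and is attained. Let $d>a$. Then $d\ge2a-s$. This is clear if $s=a-1$, and otherwise it follows from (D2) applied to $\Psi$. Thus $e:=d+2-2a+s\ge2$.

Let $C_l$ be the supersingular group presented by $F^l-V^l$, and put $E:=C_1$. By [NV, Example 3.3], there is a group $C'_e\not\cong C_e$, and there are principal quasi-polarizations on both, such that the quasi-polarized truncations of level $e-1$ are isomorphic. The Krull--Schmidt theorem holds for $p$-divisible groups over $k$, because their endomorphism rings are finite over $\Z_p$. Hence multiplying both groups by $C_2^{a-1-s}\times E^s$ keeps them non-isomorphic. So $H=C_e\times C_2^{a-1-s}\times E^s$ has invariants $(d,a,s)$ and satisfies $n_H\ge e$. For a product quasi-polarization $\lambda$, it also satisfies $n_{H,\lambda}\ge e$.
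\end{proof}

\begin{exa}\label{notattained}
Consider the $p$-kernel with relations
$$F^2z_1=Vz_2,\qquad F^2z_2=V^3z_3,\qquad F^3z_3=V^3z_1.$$
The same relations over $\D$ present a supersingular group. We have $(d,a,s)=(7,3,1)$, so Theorem \ref{ss} gives $n_H\le4$. We show that in fact $n_H\le3$ for every supersingular $H$ with this $p$-kernel.

Call $2\lim_{\tau\to1/2}v_\tau$ the \emph{order}, so that $F^iV^j$ has order $i+j$. Take $\Psi$ as in the proof of Theorem \ref{kernel}. Its entry $(1,2)$ is $V$ times a unit. The Schur complement $\Psi'$ of this entry has a determinant of order $6$. Up to multiples of $F^2V$ and $FV^2$ and terms of order at least $4$, we have
$$\Psi'=pX+\begin{pmatrix}F^4V^{-1}+*F^3&-V^3+*F^3\\-V^3+*F^3&F^3\end{pmatrix},$$
where $X$ is a matrix over $W$ and each $*$ lies in $W$.

The reduction $\bar X$ of $X$ modulo $p$ is not invertible, as otherwise $\det\Psi'$ would have order $4$. Suppose $\bar X$ has rank $1$. Choose a primitive row $(e_1,e_2)$ and a primitive column $(y_1,y_2)$ over $W$ that annihilate $\bar X$. One more elimination step shows that $e\Psi'y$ has order at least $4$. The coefficients of $F^4V^{-1}$ and $V^3$ then force $e_1\equiv y_1\equiv0$ modulo $p$. But then the coefficient of $F^3$ is a unit, a contradiction. So $\bar X=0$. By (D1), the entries of $\Psi'^{-1}$, and hence those of $\Psi^{-1}$, have order at least $-3$. Proposition \ref{bound} gives $n_H\le3$.
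\end{exa}

\section{Proof of Theorem \ref{main} (b)}

Fix $\nu$ and $a$ with $1\le a\le a(\nu)$. Duality interchanges the two terms in the definition of $\eps:=\eps(\nu,a)$. So we may assume that $\eps=\nu(x_0)$, where $x_0:=c-a+1$. By \eqref{legendre} we have $\eps\ge\frac12$. Put
$$m:=\lfloor2\eps\rfloor-1,\qquad\theta:=2\eps-\lfloor2\eps\rfloor.$$

\subsection{Monomials}
For integers $x,y$, put $\langle x,y\rangle:=p^yF^{c-x}$. If $(x,y)$ lies on or above $\nu$, then $\langle x,y\rangle=F^iV^y$ with $i,y\ge0$ and $i+y\ge2\delta(\frac12)\ge a$. Define
$$Q:=F^{1-a}\sum\langle x,y\rangle,\qquad\eta(\tau):=v_\tau(Q)=\delta(\tau)-(a-1)\tau,$$
where the sum is over the vertices of $\nu$, endpoints included. The maximum of $\eta$ is $\eps$. A slope $\rho$ satisfies $\eta(\rho)=\eps$ exactly when its closed edge contains $(x_0,\eps)$.

Consider the edge over $[x_1,x_2]$ with $x_1\le x_0<x_2$, and let $\mu$ be its slope. Let $A$ and $B$ be the monomials of $Q$ attached to its left and right ends. Their $F$-degrees are $\alpha:=x_0-x_1\ge0$ and $-\beta:=x_0-x_2<0$, and $v_\mu(A)=v_\mu(B)=\eps$.

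If $\alpha=0$ or $\alpha=\beta$, then $\theta=0$, and we put $u:=0$. Otherwise, let $u$ be the monomial $p^yF^i$ with $\eps\le v_\mu(u)<\eps+1$ whose $F$-degree is that of $AB^2$ if $\alpha>\beta$, and that of $A^2B$ if $\alpha<\beta$. Then $v_\mu(u)-3\eps\in\Z$, so $v_\mu(u)=\eps+\theta$. Also $-\beta<i<\alpha$. Hence $uF^{a-1}=\langle x,\nu(x)+\theta\rangle$ for some $x$ with $x_1<x<x_2$.

Let $\zeta$ run through the Teichm\"uller representatives in $W$, including $0$, and put $U:=p^m\zeta$. If $m=0$, we use only $\zeta=0$. We have
\begin{equation}\label{small}
v_\tau(u)\ge\eta(\tau)+\theta,\qquad v_\tau(U)\ge\eta(\tau)+m-\eps.
\end{equation}
For irrational $\tau$, the first inequality is strict, and so is the second if $\alpha>0$.

\subsection{The groups}\label{groups}
For $j\ge0$, let $w$ be the column with entries $w_i=F^{j-i}V^i$ $(0\le i\le j)$. Let $L$ be the $j\times(j+1)$ matrix whose only nonzero entries are $L_{ii}=V$ and $L_{i,i+1}=-F$ $(0\le i<j)$. The column $w$ spans the kernel of $L$ over $R_\tau$.

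Take $j=a-1$ and $t\in\{0,1\}$. Every monomial $F^iV^l$ of $\D$ with $i+l\ge a$ is an $\mathfrak m$-multiple of an entry of $w$. So there is a row $e$ over $\mathfrak m$, with coefficients in $\Z_p$, such that $ew=(Q+tu)F^j$. Add $U$ to its entry $e_0$, and append the resulting row to $L$. This gives an $a\times a$ matrix $\Psi_{t,\zeta}$ over $\mathfrak m$.

The column $\Psi_{t,\zeta}w$ is zero except for its last entry, which is $P:=(Q+tu+U)F^j$. Hence the upper right entry $f_{t,\zeta}$ of $\Psi_{t,\zeta}^{-1}$ satisfies
\begin{equation}\label{scalar}
f_{t,\zeta}^{-1}=Q+tu+U.
\end{equation}
Let $J$ be the identity matrix with its first column replaced by $w$. Both $J$ and the last $j$ columns of $L$ have determinants of valuation $j\tau$. Considering $\Psi_{t,\zeta}J$, we get $v_\tau(\det\Psi_{t,\zeta})=v_\tau(P)$.

By Lemma \ref{det}, the matrix $\Psi_{t,\zeta}$ defines a $p$-divisible group $H_{t,\zeta}$, and $H_{t,0}$ has invariants $(\nu,a)$. This settles the case $m=0$. As $H_{t,\zeta}[p^m]\cong H_{t,0}[p^m]$, the next proposition settles the other cases. The invariant in its proof extends the condition $F^{2d}M=p^dM$ used in [NV, Example 3.3].

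\begin{prop}\label{noniso}
If $m\ge1$, then $H_{t,\zeta}\not\cong H_{t,0}$ for some $t$ and $\zeta$.
\end{prop}

\begin{proof}
Suppose that $H_{t,\zeta}\cong H_{t,0}$ for all $t$ and $\zeta$. Write $g:=f_{t,0}$. For a quantity $X$ that depends on $t$, put $\partial X:=X|_{t=1}-X|_{t=0}$ if $u\ne0$, and $\partial X:=X|_{t=0}$ if $u=0$. By \eqref{small} and \eqref{scalar},
\begin{equation}\label{gest}
v_\tau(g)=-\eta(\tau),\qquad v_\tau(\partial g)\ge\theta-\eta(\tau).
\end{equation}

\emph{Step 1: either $m>\eps$, or $m=\eps$ and $\alpha>0$.} All the groups have Newton polygon $\nu$, so $v_\tau(Q+U)=\eta(\tau)$ for all $\zeta$. Take $\tau$ slightly smaller than $\mu$. If $m<\eps$, this equality fails for $\zeta=1$. If $m=\eps$ and $\alpha=0$, the leading monomial of $Q$ is $A=p^m$, and the equality fails for $\zeta\equiv-1$ modulo $p$. This proves the claim. By \eqref{small}, the expansion $f_{t,\zeta}=\sum_{r\ge0}(-gU)^rg$ therefore converges in every $R_\tau$.

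\smallskip
\emph{Step 2: an integrality condition.} Let $q=N!$ with $N$ large, and put $S_q:=\sum_\rho p^{-q\rho}F^q\pi_\rho$. The Dieudonn\'e module of $H_{t,0}$ is $W\otimes_{\Z_p}M_0$, where $M_0$ is an $F$-stable $\Z_p$-lattice containing the generators. On the slope $\rho$ part of $M_0[\frac1p]$, the linear map $F$ has eigenvalues of valuation $\rho$. Hence $S_q\to1$ on $M_0[\frac1p]$ as $N\to\infty$.

For large $N$, the operator $S_q$ thus preserves the Dieudonn\'e module of $H_{t,0}$, and so also that of $H_{t,\zeta}$. By \eqref{jump},
$$I(t,\zeta):=\sum_\rho p^{-q\rho}[f_{t,\zeta}^{\rho-}-f_{t,\zeta}^{\rho+}]_q\in W.$$
The coefficients of $g$ lie in $\mathbb Q_p$. By Step 1, $I(t,\zeta)-I(t,0)$ is a convergent sum of terms
\begin{equation}\label{terms}
\pm p^{rm-q\rho}[g]_{n_1}[g]_{n_2-n_1}\cdots[g]_{q-n_r}\,\zeta^{p^{n_1}+\cdots+p^{n_r}},
\end{equation}
where $r\ge1$, $n_i\in\Z$, and $g$ stands for $g^{\rho-}$ or $g^{\rho+}$.

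A convergent series $\sum_{l\in\Z[1/p]}b_l\zeta^l$ that is integral for all $\zeta$ has integral coefficients. Indeed, otherwise we could divide by a coefficient of least valuation and reduce modulo $p$, and we would get a nonzero polynomial in a $p$-power root of $\zeta$ that vanishes on $k$. So in $\partial(I(t,\zeta)-I(t,0))$, the total coefficient of $\zeta^{p^n}$ is integral for every $n$.

\smallskip
\emph{Step 3: the coefficient of $\zeta^{p^n}$.} Let $\tau$ tend to $\rho$ in \eqref{small} and \eqref{gest}. After applying $\partial$, the coefficient of a term \eqref{terms} has valuation at least
\begin{equation}\label{termest}
\theta-\eta(\rho)+r(m-\eps)=-1+(\eps-\eta(\rho))+(r-1)(m-\eps).
\end{equation}
For $r\ge2$ it is therefore integral, unless $m=\eps$ and $\rho=\mu$. In that case $\theta=0$ and $\alpha>0$, and only the monomials of $g$ with $v_\mu=-\eps$ can give non-integral terms. These monomials all have negative $F$-degree in $g^{\mu-}$ and positive $F$-degree in $g^{\mu+}$. So the $n_i$ are distinct, and the exponent of $\zeta$ is not a power of $p$.

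Thus only $r=1$ matters. The terms with $r=1$ and exponent $p^n$ have total coefficient
$$-p^m\sum_\rho p^{-q\rho}\big([g^{\rho-}]_n[g^{\rho-}]_{q-n}-[g^{\rho+}]_n[g^{\rho+}]_{q-n}\big).$$
Let $N\to\infty$. Then $p^{-q\rho}[g^{\rho+}]_{q-n}\to0$, because $g^{\rho+}\in R_\tau$ for some $\tau>\rho$. By \eqref{jump} and the convergence $S_q\to1$, the displayed expression tends to $-p^mT_n$, where
$$T_n:=\sum_\rho[g^{\rho-}]_n\,[g^{\rho-}-g^{\rho+}]_{-n}.$$
We conclude that $v(\partial T_n)\ge-m$ for all $n$.

\smallskip
\emph{Step 4: the contradiction.} Take $n=0$ if $\alpha=0$, and $n=\max\{\alpha,\beta\}$ otherwise. We compute $\partial T_n$ modulo terms of valuation greater than $\theta-2\eps=-m-1$.

By \eqref{gest}, slopes with $\eta(\rho)<\eps$ do not contribute. If $\alpha=0$, the slope $\mu'$ preceding $\mu$ has $\eta(\mu')=\eps$. It does not contribute either, since the monomials of $g^{\mu'-}$ with $v_{\mu'}=-\eps$ have negative $F$-degree.

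In the term of $\mu$ we may replace $g$ by $(A+B+tu)^{-1}$, because the other monomials of $Q$ have $v_\mu>\eps$. Its expansions below and above $\mu$ are
$$A^{-1}\sum_{i\ge0}\big(-(B+tu)A^{-1}\big)^i\qquad\text{and}\qquad B^{-1}\sum_{i\ge0}\big(-(A+tu)B^{-1}\big)^i.$$
Comparing $F$-degrees, we find that the term of $\mu$ becomes
$$\frac1{A^2}\ \ (\alpha=0),\qquad\frac{-1}{AB}\ \ (\alpha=\beta),\qquad\frac{tu}{AB^2}\ \ (\alpha>\beta),\qquad\frac{tu}{A^2B}\ \ (0<\alpha<\beta).$$
In each case $v(\partial T_n)=\theta-2\eps=-m-1$. This contradicts Step 3.
\end{proof}

This completes the proof of Theorem \ref{main}. For fixed $c\ge d$ and $a$, the number $\eps(\nu,a)$ is largest when $\nu$ is linear. In that case $a(\nu)=d$ and $\eps(\nu,a)=d(c-a+1)/(c+d)$. Twice this number is less than $d+1$ if and only if $2ad>(c-d)(d-1)$. Corollary \ref{cda} follows.

\section{Proof of Theorem \ref{pol}}

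\subsection{The upper bounds}
These follow from the next proposition, in which the slopes are arbitrary. The number $n_{H,\lambda}$ is also studied in [GV, \S6.3]. We give an argument that covers $p=2$.

\begin{prop}
We have $n_{H,\lambda}\le n_H$.
\end{prop}

\begin{proof}
Let $\psi$ be the alternating form on $M$ given by $\lambda$, and let $\iota$ be the adjoint involution. Let $\cK_i$ be the congruence subgroup of level $p^i$ in $\cK_0:=\mathrm{GL}(M)$, and put $\cK_i':=\cK_i\cap\mathrm{Sp}(M,\psi)$. The number $n_H$ is the least $n\ge1$ such that every element of $\cK_n$ has the form $h^{-1}\phi(h)$ with $h\in\cK_0$. The number $n_{H,\lambda}$ has the same description in terms of $\cK'_n$ and $\cK'_0$. For both facts, see [Va1, \S3.2] and [NV, Thm.~2.2 (a) and \S4.3].

Let $n:=n_H$. Choose $\ell$ with $p^\ell\End_W(M)\subseteq O$, and choose $N>n+\ell+d$. The group $\Gamma:=\{h\in\cK_0\mid h^{-1}\phi(h)\in\cK_n\}$ contains $\cK_{N+1}$. The perfect algebraic group $\Gamma/\cK_{N+1}$ acts transitively on $\cK_n/\cK_N$ by $g\mapsto h^{-1}g\phi(h)$. Hence the orbit map $h\mapsto h^{-1}\phi(h)$ is universally open. Let $Y$ be the inverse image of the connected subvariety $Z:=\cK_n'/\cK_N'$. Then $Y\to Z$ is open and surjective.

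If $h$ represents a point of $Y$, then $\phi(h\iota(h))\equiv h\iota(h)$ modulo $p^N$. We have $O\subseteq(\phi-1)O$, by geometric series on $O_\pm$ and Lang's theorem on $O_0$. So $h\iota(h)$ is congruent modulo $p^{N-\ell}$ to an endomorphism of $(M,F)$. Its reduction modulo $p^{N-\ell}$ therefore takes finitely many values, and is locally constant on $Y$.

Suppose $h_1$ and $h_2$ give the same value, and let $g_1,g_2\in\cK'_n$ represent their images in $Z$. Then $h_1^{-1}h_2$ is symplectic modulo $p^{N-\ell}$, so it is congruent to some $h\in\cK'_0$. We get $g_2\equiv h^{-1}g_1\phi(h)$ modulo $p^{N-\ell-1}$. Quasi-polarized isomorphism numbers are at most $d$ [LNV], so $(M,g_1F,\psi)\cong(M,g_2F,\psi)$. Thus the isomorphism classes are open subsets of $Z$. As $Z$ is connected, there is only one.
\end{proof}

\subsection{Hermitian presentations}
Let $*$ be the anti-involution of $\D$ that fixes $W$ and interchanges $F$ and $V$. It extends to isometries $R_\tau\to R_{1-\tau}$ that preserve constant terms. On matrices we combine it with transposition. If a presentation satisfies $\Psi^*=\Psi$, put
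$$\psi(e\mathbf z,e'\mathbf z):=[e(\Psi_{\tau_0}^{-1}-\Psi_{1-\tau_0}^{-1})e'^*]_0.$$
Applying $*$ shows that $\psi$ is alternating. It is perfect by Lemma \ref{green} (b). As $[Ff]_0=\sigma([fF]_0)$, we have $\psi(Fz,z')=\sigma(\psi(z,Vz'))$. So $\psi$ defines a principal quasi-polarization. By \eqref{ends}, Hermitian presentations that are congruent modulo $p^m$ define isomorphic quasi-polarized truncations of level $m$.

\subsection{Optimality}
The assertion about $(d,a,s)$ was shown in the proof of Theorem \ref{ss}. Let $\nu$ be symmetric, and keep the notation of Section 4. We seek a principally quasi-polarized group with invariants $(\nu,a)$. If $m\ge1$, we also seek a second one with the same quasi-polarized truncation of level $m$ and a non-isomorphic underlying group.

By the Krull--Schmidt theorem, we may multiply such a pair by an ordinary group or by $E$. A factor $E$ adds $1$ to $a$ and adds $\min\{\tau,1-\tau\}$ to $\delta(\tau)$. By \eqref{legendre}, it leaves $\eps$ unchanged. So we may assume that all slopes lie in $(0,1)$, and that either $a=1$ or $\frac12$ is not a slope.

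If $a=1$, then $x_0=d$ is the abscissa of a vertex or of the midpoint of an edge. So $u=0$, the matrix $\Psi_{t,\zeta}=Q+U$ is Hermitian, and Proposition \ref{noniso} applies.

Now let $a\ge2$. Then $(d,b)$ is a vertex, where $b:=\nu(d)$. We have $2b=a(\nu)\ge a$ and $\mu<\frac12$. Let $\mathcal P_t$ be the set of vertices with abscissa $x<d$, together with the point attached to $u$ if $tu\ne0$. For a monomial $y$, put $y^\natural:=y+y^*$ if $y\ne y^*$, and $y^\natural:=y$ otherwise.

Take $j:=\lfloor(a-1)/2\rfloor$, and let $w$ and $L$ be as in Subsection \ref{groups}. Every monomial $F^iV^l$ of $\D$ with i+l\ge 2j+1$ is an $\mathfrak m$-multiple of a product of an entry of $w^*$ and an entry of $w$. If $i=l$, it is an $\mathfrak m$-multiple of $w_0^*w_0$. So there is a Hermitian matrix $X$ over $\mathfrak m$, with coefficients in $\Z_p$, such that
$$w^*Xw=\begin{cases}p^b+\sum_{(x,y)\in\mathcal P_t}\langle x,y\rangle^\natural&\text{if }a=2j+1,\\[2pt]\sum_{(x,y)\in\mathcal P_t}\langle x+1,y\rangle^\natural&\text{if }a=2j+2.\end{cases}$$
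Add $U$ to the entries $(j,0)$ and $(0,j)$ of $X$, only once if $j=0$. Let $e$ be the row $(F^{b-j},0,\ldots,0)$. According as $a$ is odd or even, define
$$\Psi_{t,\zeta}:=\begin{pmatrix}X&L^*\\L&0\end{pmatrix}\qquad\text{or}\qquad\Psi_{t,\zeta}:=\begin{pmatrix}X&L^*&e^*\\L&0&0\\e&0&-F-V\end{pmatrix}.$$
These are Hermitian $a\times a$ matrices over $\mathfrak m$. Put $P:=w^*Xw$ in the odd case, and $P:=w^*Xw+p^b(F+V)^{-1}$ in the even case.

In the even case, first eliminate the last row and column. In both cases, change basis by $J$ and $J^*$ in the first block. This gives $v_\tau(\det\Psi_{t,\zeta})=v_\tau(P)$ in the odd case, and $v_\tau(\det\Psi_{t,\zeta})=v_\tau(P)+\min\{\tau,1-\tau\}$ in the even case. As $w$ spans the kernel of $L$, the upper left block of $\Psi_{t,\zeta}^{-1}$ is $wP^{-1}w^*$. Its entry $(0,j)$, which we call $f_{t,\zeta}$, satisfies
$$f_{t,\zeta}^{-1}=F^{-j}PF^{-j}=\tilde Q+t\tilde u+\tilde U,$$
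where $\tilde Q$ is the value at $t=\zeta=0$ and $\tilde U$ collects the terms that involve $\zeta$.

Let $0<\tau<\frac12$. The leading monomial of $(F+V)^{-1}$ is $F^{-1}$, and $v_\tau(y^*)>v_\tau(y)$ for every monomial $y$ of positive $F$-degree. So the monomials of $\tilde Q-Q$, $\tilde u-u$, and $\tilde U-U$ have valuations strictly greater than $\eta(\tau)$, $v_\tau(u)$, and $m$ (respectively). Together with the symmetry $*$, this has three consequences.

\smallskip
(i) We have $v_\tau(\det\Psi_{t,0})=\delta(\tau)$ for all $\tau$. So $\Psi_{t,0}$ defines a group with invariants $(\nu,a)$.

(ii) Redefine $\eta(\tau):=v_\tau(\tilde Q)$, extended by continuity to rational $\tau$. For $\tau<\frac12$ this function is unchanged, and $\eta(1-\tau)=\eta(\tau)-2j(1-2\tau)$.

(iii) The inequalities \eqref{small}, with their strictness, hold for $\tilde u$ and $\tilde U$ and all $\tau$.
\smallskip

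It remains to prove Proposition \ref{noniso} for these matrices. Let $m\ge1$.

\smallskip
\emph{Case $a\ge3$.} By (ii), only slopes less than $\frac12$ satisfy $\eta(\rho)=\eps$. At such slopes the additional monomials make the estimates of Steps 3 and 4 strict, so they contribute only negligible terms. Step 1 uses only $\tau<\frac12$. The proof therefore applies unchanged.

\smallskip
\emph{Case $a=2$ and $p>2$.} For $a=2$ we have $\tilde U=U$, $\alpha>\beta=1$, $\eps=b-\mu$, and $m=2b-2$. Thus $b\ge2$ and $m>\eps$, and Steps 2 and 3 apply. As $g=P^{-1}$ is Hermitian,
\begin{equation}\label{mirror}
[g^{1-\tau}]_n=p^n[g^\tau]_{-n}.
\end{equation}
In Step 4, the slope $1-\mu$ now contributes as well. By \eqref{mirror}, its term is $[g^{\mu+}]_{-n}[g^{\mu+}-g^{\mu-}]_n$. On replacing $g$ by $(A+B+tu)^{-1}$, this becomes $tu/(AB^2)$, the same as the term of $\mu$. As $2$ is a unit, we again get $v(\partial T_n)=-m-1$.

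\smallskip
\emph{Case $a=2$ and $p=2$.} We take $t=0$ and show that, for large $N$, the coefficient of $\zeta^2$ in $I(0,\zeta)$ is not integral. This contradicts Step 2. We use the bound $\eta(\tau)\le b-\min\{\tau,1-\tau\}$.

The slopes divide $(0,1)$ into intervals, which we number from $0$ to $2l$. Let $y_i:=[g^\tau]_{-1}$ for $\tau$ in the $i$-th interval. From $v(y_i)\ge-\tau-\eta(\tau)$ we get $v(y_i)\ge-b$ and $v(y_0)\ge0$. For $\tau$ just below $\frac12$, the leading monomial of $g$ is $p^{-b}F$, so $v(y_l)=-b$. By \eqref{mirror},
$$T_1=p\sum_{i=0}^{2l-1}y_{2l-i}(y_i-y_{i+1}).$$
Apart from $y_l^2$ and $y_0y_{2l}$, each product occurs twice with the same sign. Hence $v(T_1)=1-2b=-m-1$. So for large $N$, the terms \eqref{terms} with $r=1$ contribute a coefficient of valuation $-1$.

It remains to see that every term \eqref{terms} with $r\ge2$ and $\sum_i2^{n_i}=2$ is integral. For such a term, $2-r\le n_i\le0$ for all $i$, and the least $n_i$ occurs at least twice. Put $n_0=n_{r+1}=0$, $l_i:=n_{i+1}-n_i$, and $\rho':=\min\{\rho,1-\rho\}$. We use $v([g^{\rho\pm}]_n)\ge n\rho+\rho'-b$ and $\sum_il_i=0$. They show that the valuation of the term is at least
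$$(r-1)(b-2)-2+\Sigma,\qquad\text{where}\quad\Sigma:=\sum_{i=0}^r\lceil(1\pm l_i)\rho'\rceil$$
and the sign is that of $\frac12-\rho$. So it suffices to show that $\Sigma\ge2$.

We have $\Sigma\ge(r+1)\rho'$, which is enough if $(r+1)\rho'>1$. Otherwise every summand is non-negative, because $|l_i|\le r-2$. At each of two indices where $n_i$ is least, we have $l_i\ge0\ge l_{i-1}$. Hence at least two summands are positive, and $\Sigma\ge2$. This completes the proof of Theorem \ref{pol}. \qed

\end{document}
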